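\documentclass[11pt]{amsart}
\usepackage{amssymb, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Qcoh}{\mathrm{Qcoh}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Hom}{\mathrm{Hom}}
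\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dgCat}{\mathrm{dgCat}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Categorical resolutions of wild quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 14G17, 13A50, 19E08}
\keywords{Categorical resolutions, wild quotient singularities, modular invariant theory, exceptional collections}

\begin{abstract}
Let $G$ be a finite group of automorphisms of projective space over an algebraically closed field, whose characteristic \emph{may divide the order of $G$}. We prove that $\bP^n/G$ has a smooth and proper categorical resolution in the sense of Kuznetsov and Lunts, and that it can be chosen with a full exceptional collection. The same holds for quotients of projective toric varieties by finite groups normalizing the torus. The proof does not use resolution of singularities, which is not known for these varieties in general. As an application we construct smooth categorical compactifications for all modular invariant rings $k[V]^G$ of finite groups.
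\end{abstract}

\maketitle

\section{Introduction}

This paper is about \emph{categorical resolutions of singularities} in positive characteristic. To resolve a projective variety $X$ categorically is, roughly, to embed its perfect complexes into a smooth and proper dg-category. Our main result (Theorem \ref{A} below) says that this can be done for the quotient of projective space by an arbitrary finite group, in every dimension and every characteristic. We first list what we obtain, and then discuss the statements and their context in more detail.
\begin{enumerate}
\item The varieties $\bP^n/G$ have proper categorical resolutions. So do the quotients of projective toric varieties by finite groups normalizing the torus, such as $(\bP^m)^n/G$ for any subgroup $G\subset S_n$. The resolving category is glued from finitely many copies of the derived category of a point.
\item The Grothendieck groups of coherent sheaves on these quotients satisfy a K\"unneth formula, in its surjective form, with \emph{integer} coefficients. This is the geometric core of the paper.
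\item The bounded derived category of any invariant ring $k[V]^G$ has a smooth categorical compactification. The same is true for rings of multiplicative invariants.
\item The category $\Perf(\bP^n/G)$ is a full subcategory of the derived category of a smooth projective variety.
\end{enumerate}

\subsubsection*{\textbf{Categorical resolutions in positive characteristic}}
Kuznetsov and Lunts \cite{KL} proved that in characteristic zero every proper scheme has a smooth and proper categorical resolution. Efimov \cite{Ef1} proved, again in characteristic zero, that $\Db(\coh X)$ is a localization of a smooth and proper category. Both constructions take Hironaka's theorem as input. As Kuznetsov and Lunts point out, in characteristic $p$ their method applies in the cases where ordinary resolutions are available. General results of that kind stop at dimension three \cite{CP}. The difficulty lies in properness, since smooth non-proper resolutions exist over any perfect field \cite{Lu}.

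Quotients by finite groups are a basic test case. If $p\nmid |G|$, the equivariant derived category of $\bP^n$ resolves $\bP^n/G$. For this and for noncommutative resolutions of other linearly reductive quotients see \cite{Ab, SV, LY}. In the \emph{wild} case $p\mid |G|$ the equivariant category is not proper, because the self-extensions of its structure sheaf are $H^*(G,k)$. The singularities are also much worse. Already for $G=\bZ/p$ a linear quotient need not be Cohen--Macaulay \cite{ES}, nor log canonical \cite{Ya}. Particular wild quotients can be resolved by hand, for example symmetric powers of surfaces. But it is not known whether wild quotient singularities have resolutions in higher dimension (see the discussion in \cite{IS}), and as far as we know this is open even for linear actions. We settle the categorical form of the problem for linear actions, with no condition on the group or on the representation.

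\begin{introthm}[Theorem \ref{main}]\label{A}
Let $k$ be an algebraically closed field of any characteristic. Let $X=Y/G$, where either
\begin{enumerate}[label=(\alph*)]
\item $Y=\bP^n$ and $G$ is any finite group of automorphisms of $Y$, or
\item $Y$ is a projective toric variety and $G$ is a finite group of automorphisms of $Y$ normalizing the torus.
\end{enumerate}
Then there are a smooth and proper dg-category $\cC$ with a full exceptional collection, and functors
$$
\Perf(X)\xrightarrow{\ \pi^*\ }\cC\xrightarrow{\ \pi_*\ }\Db(\coh X)
$$
which form a categorical resolution of $X$. In particular $\pi^*$ is fully faithful. Moreover, up to direct summands, $\pi_*$ is the quotient by a subcategory generated by one object.
\end{introthm}

We do not treat arbitrary varieties in characteristic $p$, nor arbitrary non-linear actions. We also do not claim that $\cC$ is linear over $X$, which the definition in \cite{KL} does not require.

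\subsubsection*{\textbf{A K\"unneth formula for wild quotients}}
We do not construct $\cC$ by modifying $X$. Instead we use Efimov's analogue, for dg-categories, of Wall's finiteness obstruction \cite{Ef3}. It applies to categories which are homotopically finitely presented. For $\Db(\coh X)$ this property is proved in \cite{Ef1} by means of resolutions, so in Section \ref{sec:fp} we supply an argument that avoids them. Finite presentation alone does not imply the existence of a compactification \cite{Ef2}. What is needed in addition is that the class of the diagonal be a sum of external products, and this is provided by the next result.

\begin{introthm}[Theorems \ref{linear} and \ref{toric}]\label{B}
Let $X$ be as in Theorem \ref{A}. For every separated $k$-scheme $B$ of finite type, the external product
$$
G_0(X)\otimes_{\bZ} G_0(B)\longrightarrow G_0(X\times B)
$$
is surjective.
\end{introthm}

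K\"unneth properties of this type, and their proof by stratification, go back to the work of Joshua \cite{Jo} and Totaro \cite{To1, To2} on linear schemes and classifying spaces. For the stack $[\bP^n/G]$ the statement is easy. In the tame case it descends to $\bP^n/G$, because taking invariants is exact. In the wild case exactness fails. Furthermore the fixed loci of $G$ map \emph{inseparably} onto their images in the quotient, so that pushing forward from them introduces powers of $p$. These cannot be ignored, as the obstruction is an integral class.

The observation that overcomes this is the following. If $Q$ is a subgroup of $G\subset GL(V)$, translations by the fixed space $V^Q$ commute with $Q$. Hence the image of $V^Q$ in $V/Q$ is homogeneous, and therefore smooth, however singular $V/Q$ may be along it. Since this image is also a cone, it is an affine space.

\subsubsection*{\textbf{Applications: invariant rings and geometric realizations}}
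Restricting to open subsets gives compactifications of affine quotients, and a theorem of Orlov \cite{Or2} turns the category $\cC$ back into geometry.

\begin{introthm}[Corollaries \ref{affine} and \ref{geometric}]\label{C}
Let $G$ be a finite group.
\begin{enumerate}
\item Let $R=k[V]^G$ for a finite-dimensional representation $V$, or $R=k[M]^G$ for a $G$-lattice $M$. Then $\Db(\mathrm{mod}\,R)$ has a smooth categorical compactification with a full exceptional collection.
\item If $X$ is as in Theorem \ref{A}, then $\Perf(X)$ embeds fully faithfully into the derived category of a smooth projective variety.
\end{enumerate}
\end{introthm}

\subsection*{Conventions}
The field $k$ is algebraically closed, of arbitrary characteristic. Schemes are separated and of finite type over $k$, and points are closed points. Locally closed subsets carry their reduced structure. We write $\Db(X)$ for the dg-category $\Db(\coh X)$, and $\Qcoh(X)$ for the unbounded derived dg-category of quasi-coherent sheaves. Functors between such categories are derived, and $\Hom$ denotes the Hom-complex.

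\section{Preliminaries}

\subsection{Categories}\label{sec:cat}
Small dg-categories are taken to be pretriangulated and idempotent complete. They form the $\infty$-category $\dgCat$ of dg-categories up to Morita equivalence. Tensor products and quotients are formed in $\dgCat$, so they are idempotent completed.

A dg-category is \emph{proper} if its Hom-complexes have finite-dimensional total cohomology, and \emph{smooth} if its diagonal bimodule is perfect. It is (homotopically) \emph{finitely presented} if it is a compact object of $\dgCat$. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*), leftmargin=*]
\item\label{F1} Every dg-category is a filtered colimit of finitely presented ones. Filtered colimits are computed on objects and on Hom-complexes, and they commute with tensor products \cite{TV, BGT}.
\item\label{F2} If $\cD$ is smooth, the bimodule attached to any functor $\cD\to\cE$ is perfect \cite[Lemma 2.8]{TV}. Thus $\Fun(\cD,\cE)$ is a thick subcategory of $\cD^{\op}\otimes\cE$, naturally in $\cE$. In particular, every functor $\cD\to\Perf(k)$ is corepresentable.
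\item\label{F3} The quotient of a finitely presented category by the thick subcategory generated by one object is finitely presented, since it is a pushout along $\Perf(k)\to 0$.
\item\label{F4} If $\cD=\langle\cD_1,\cD_2\rangle$ is a semi-orthogonal decomposition with smooth factors and perfect gluing bimodule, then $\cD$ is smooth \cite[Theorem 3.24]{LS}. In particular a proper category with a full exceptional collection is smooth.
\end{enumerate}

\begin{definition}[\cite{KL}]\label{def:res}
A \emph{categorical resolution} of a scheme $X$ is a smooth dg-category $\cC$, together with a functor $\pi^*\colon\Qcoh(X)\to\Ind(\cC)$ and a right adjoint $\pi_*$, such that $\pi_*\pi^*\simeq\mathrm{id}$, both functors commute with direct sums, and $\pi_*(\cC)\subset\Db(X)$. It is \emph{proper} if $\cC$ is.
\end{definition}

A \emph{smooth categorical compactification} of $\cD$ is a functor $q\colon\cC\to\cD$, with $\cC$ smooth and proper, which identifies $\cD$ with the quotient of $\cC$ by the thick subcategory generated by one object \cite{Ef1}. The next statement is part of the main theorem of \cite{Ef3}.

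\begin{theorem}[Efimov]\label{wall}
Let $\cD$ be a finitely presented dg-category over a field. Assume that the class of the diagonal bimodule lies in the image of
$$
K_0(\cD)\otimes K_0(\cD^{\op})\longrightarrow K_0(\cD\otimes\cD^{\op}).
$$
Then $\cD$ has a smooth categorical compactification $\cC\to\cD$ in which $\cC$ has a full exceptional collection.
\end{theorem}

\subsection{Coherent sheaves}
Let $X$ be a scheme, with dualizing complex $\omega$ and Grothendieck duality functor $\bD=\mathcal{H}om(-,\omega)$. As $k$ is perfect, $\Db(X)$ has a classical generator, and the external product $\Db(X)\otimes\Db(X)\to\Db(X\times X)$ is an equivalence; see \cite[Theorem 7.38]{Ro} and \cite[Section 6]{Lu}. We therefore have an equivalence
\begin{equation}\label{box}
\Db(X)\otimes\Db(X)^{\op}\simeq\Db(X\times X),\qquad (E,F)\longmapsto E\boxtimes\bD F .
\end{equation}

\begin{lemma}\label{bimodule}
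For every coherent sheaf $I$ on $X$, the $\Db(X)$-bimodule $(E,F)\mapsto\Hom(I\otimes E,F)$ is perfect. In particular $\Db(X)$ is smooth.
\end{lemma}

\begin{proof}
Under \eqref{box} the bimodule is represented by $\Delta_*\bD I$. Indeed
$$
\Hom(E\boxtimes\bD F,\Delta_*\bD I)\simeq\Hom(I\otimes E\otimes\bD F,\omega)\simeq\Hom(I\otimes E,F).
$$
The case $I=\cO_X$ is the smoothness theorem of \cite{Lu}.
\end{proof}

\subsection{Group actions}
Let an affine algebraic group $H$ act on a scheme $Y$. We denote by $G_0([Y/H])$ the Grothendieck group of equivariant coherent sheaves. We need two theorems of Thomason \cite[Theorems 2.7 and 4.1]{Th}.
\begin{itemize}[leftmargin=*]
\item \emph{Localization.} If $Z\subset Y$ is an invariant closed subscheme with complement $U$, the sequence $G_0([Z/H])\to G_0([Y/H])\to G_0([U/H])\to0$ is exact.
\item \emph{Homotopy invariance.} If $Y'\to Y$ is an equivariant torsor under an equivariant vector bundle, the pull-back $G_0([Y/H])\to G_0([Y'/H])$ is an isomorphism.
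\end{itemize}

If a finite group $G$ acts on a quasi-projective scheme $Y$, we write $Y/G$ for the quotient \emph{scheme}. Its formation commutes with flat base change, in any characteristic. Consequently, if $y\in Y$ has stabilizer $G_y$ and image $x$, then
\begin{equation}\label{complete}
\widehat{\cO}_{Y/G,\,x}\simeq\Big(\prod_{y'\in Gy}\widehat{\cO}_{Y,y'}\Big)^G\simeq\big(\widehat{\cO}_{Y,y}\big)^{G_y}.
\end{equation}
For the same reason, an action of an algebraic group on $Y$ which commutes with $G$ descends to $Y/G$.

\section{The K\"unneth property of wild quotients}\label{sec:kunneth}

Here we prove Theorem \ref{B}. We begin with the stacks that will occur as strata. We then reduce the statement to a property of the images of the fixed loci, and verify that property in the linear and in the toric case.

\begin{definition}
A stack $\cY=[Y/H]$ as above is \emph{K\"unneth} if, for every scheme $B$, the external product $G_0(\cY)\otimes G_0(B)\to G_0(\cY\times B)$ is surjective.
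\end{definition}

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}[leftmargin=*]
\item An open substack of a K\"unneth stack is K\"unneth.
\item If a closed substack of $\cY$ and its complement are K\"unneth, so is $\cY$.
\item The stack $[\Spec k/H]$ is K\"unneth for every affine algebraic group $H$.
\item A torsor under a vector bundle on a K\"unneth stack is K\"unneth.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow by comparing the localization sequence of $\cY$, tensored with $G_0(B)$, with that of $\cY\times B$. Part (4) follows from homotopy invariance.

For (3), let $F\neq0$ be a coherent sheaf on $B$ with an action of $H$. Its sections over some affine open set contain a simple representation $L$. Since $\mathrm{End}_H(L)=k$, the evaluation map
$$
L\otimes_k(L^\vee\otimes_kF)^H\longrightarrow F
$$
is injective, and its source is a non-zero external product. Now repeat with the cokernel. As $F$ is noetherian, we obtain a finite filtration of $F$ whose quotients are external products.
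\end{proof}

\begin{lemma}\label{cone}
Let $R$ be a polynomial ring on finitely many homogeneous generators of positive degrees. Let $H$ be an affine algebraic group acting on $R$ by graded automorphisms. Then $[\Spec R/H]$ is K\"unneth.
\end{lemma}

\begin{proof}
The action need not be linearizable, so we argue degree by degree. Let $R^{(d)}$ be the subalgebra generated by the elements of degree at most $d$, and set $R_d'=R_d\cap R^{(d-1)}$. Both are $H$-stable. The generators of degree $d$ form a basis of $R_d/R_d'$, and $R^{(d)}$ is the polynomial ring on them over $R^{(d-1)}$. Hence multiplication is an equivariant isomorphism
$$
R^{(d-1)}\otimes_{\mathrm{Sym}(R_d')}\mathrm{Sym}(R_d)\simeq R^{(d)} .
$$
So $\Spec R^{(d)}\to\Spec R^{(d-1)}$ is a base change of the surjection of representations $R_d^\vee\to(R_d')^\vee$, and is an equivariant torsor under its kernel. Since $R^{(0)}=k$ and $R^{(d)}=R$ for $d\gg0$, we conclude by Lemma \ref{basic} (3) and (4).
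\end{proof}

\begin{lemma}\label{torus}
For any action of a finite group $W$ on the variety $O=\bG_m^r$, the stack $[O/W]$ is K\"unneth.
\end{lemma}

\begin{proof}
The units on $O$ are the scalar multiples of characters. So the action has the form $w\cdot x=c_w\,\bar w(x)$, where $w\mapsto\bar w$ is an action by group automorphisms and $c\colon W\to O$ is a cocycle. Write the cocharacter lattice of $O$ as a quotient of a finitely generated free $\bZ[W]$-module. This gives a surjection of tori $\phi\colon\bG_m^N\to O$, whose kernel $T'$ is a torus. It intertwines a permutation action of $W$ on the coordinates with the action $w\mapsto\bar w$. Set
$$
H=\{(t,w)\in\bG_m^N\rtimes W\mid\phi(t)=c_w\}.
$$
This is an extension of $W$ by $T'$, and it acts linearly on $\bA^N$ by monomial matrices. On the open set $\bG_m^N$ the group $T'$ acts freely with quotient $O$, and the residual action of $W$ is the given one. Thus $[O/W]\simeq[\bG_m^N/H]$ is open in $[\bA^N/H]$, and Lemma \ref{basic} applies.
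\end{proof}

\subsection{Strata of the quotient}
Let $Y$ be a quasi-projective scheme with commuting actions of a finite group $G$ and of a torus $T$, possibly trivial. For a subgroup $Q\subset G$ we set
$$
W_Q=N_G(Q)/Q,\qquad F_Q=\mathrm{image}\big(Y^Q\to Y/Q\big).
$$
We give the closed subset $F_Q$ its reduced structure. It is acted on by $W_Q\times T$.

\begin{example}
Let $G=\bZ/p$ act on $\bA^2$ by $(x,y)\mapsto(x,y+x)$, in characteristic $p$. The invariant ring is $k[x,\,y^p-x^{p-1}y]$. So the fixed line $\{x=0\}$ maps to $F_G$ by the Frobenius, and the push-forward on $G_0\simeq\bZ$ is multiplication by $p$. This is why we work with $F_Q$ rather than with $Y^Q$.
\end{example}

\begin{proposition}\label{strata}
Assume that $[F_Q/(W_Q\times T)]$ is K\"unneth for every subgroup $Q\subset G$. Then $[(Y/G)/T]$ is K\"unneth.
\end{proposition}

\begin{proof}
Set $X=Y/G$. Let $X_Q\subset X$ be the image of the set of points with stabilizer exactly $Q$. Let $X_{\geq d}$ be the image of the set of points whose stabilizer has order at least $d$. The sets $X_{\geq d}$ are closed and $T$-stable. The difference $X_{\geq d}\smallsetminus X_{\geq d+1}$ is the disjoint union of its closed subsets $X_Q$, where $Q$ runs over the conjugacy classes of subgroups of order $d$. By Lemma \ref{basic} (2) it suffices to show that each $[X_Q/T]$ is K\"unneth.

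Let $U\subset Y/Q$ be the image of the $N_G(Q)$-stable open set $\{y\mid G_y\subset Q\}$. A point of this set has the same stabilizer in $Q$ as in $G$. Hence $U\to X$ is \'etale by \eqref{complete}.

A subgroup of $Q$ which is conjugate to $Q$ equals $Q$. So the preimage of $X_Q$ in $U$ is $F_Q^\circ:=F_Q\cap U$ as a set. This also holds scheme-theoretically, since the preimage of a reduced scheme under an \'etale map is reduced. Thus $F_Q^\circ\to X_Q$ is \'etale and surjective.

If $y$ and $gy$ both have stabilizer $Q$, then $g\in N_G(Q)$. Therefore $W_Q$ acts simply transitively on the fibers of $F_Q^\circ\to X_Q$. It follows that
$$
W_Q\times F_Q^\circ\longrightarrow F_Q^\circ\times_{X_Q}F_Q^\circ
$$
is \'etale and bijective on points, hence an isomorphism. So $F_Q^\circ\to X_Q$ is a $T$-equivariant $W_Q$-torsor. We conclude that $[X_Q/T]\simeq[F_Q^\circ/(W_Q\times T)]$ is open in $[F_Q/(W_Q\times T)]$, and is K\"unneth by Lemma \ref{basic} (1).
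\end{proof}

\subsection{Linear quotients}
It costs nothing to consider a class slightly larger than the one in Theorem \ref{A}. Let $V\ne0$ be a finite-dimensional vector space and $G\subset GL(V)$ a finite group. Let $T\subset GL(V)$ be a torus which contains the scalars and commutes with $G$, and let $\chi$ be a character of $T$. We call
$$
X=\Proj\bigoplus_{m\geq0}k[V]^G_{m\chi}
$$
a \emph{linear quotient}. It is projective because $k[V]^T=k$, and it is the good quotient by $T$ of the semistable open subset $(V/G)^{ss}$.

When $T$ is the group of scalars, the appropriate $\chi$ gives $\bP(V)/G$. Every finite subgroup of $PGL(V)$ is the image of a finite subgroup of $SL(V)$, so all quotients in Theorem \ref{A} (a) arise in this way. Other choices of $T$ give, for instance, quotients of products of projective spaces by diagonal actions.

\begin{theorem}\label{linear}
Linear quotients are K\"unneth.
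\end{theorem}

\begin{proof}
We apply Proposition \ref{strata} to $Y=V$. Fix $Q\subset G$. The coordinate ring $R$ of $F_Q$ is the image of the restriction map $k[V]^Q\to k[V^Q]$. It is a finitely generated, non-negatively graded algebra with $R_0=k$, and $W_Q\times T$ acts on it by graded automorphisms.

The additive group $V^Q$ acts on $V$ by translations. For $a\in V^Q$ and $g\in Q$ we have $g(v+a)=gv+a$, so this action descends to $V/Q$. By definition $F_Q$ is the orbit of the image of the origin. A reduced orbit over an algebraically closed field is smooth. In particular $R$ is regular at its irrelevant ideal. A minimal system of homogeneous generators of $R$ then has $\dim R$ elements, so $R$ is a polynomial ring on them. By Lemma \ref{cone}, $[F_Q/(W_Q\times T)]$ is K\"unneth.

Hence $[(V/G)/T]$ is K\"unneth, and so is its open substack $\cY=[(V/G)^{ss}/T]$. Let $\rho\colon\cY\to X$ be the natural map, let $B$ be a scheme, and set $\rho_B=\rho\times\mathrm{id}_B$. Over affine open sets $\rho_{B*}$ takes $T$-invariants. Since $T$ is linearly reductive, $\rho_{B*}$ is exact and preserves coherence. It satisfies
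$$
\rho_{B*}(E\boxtimes F)\simeq\rho_*E\boxtimes F\qquad\text{and}\qquad\rho_{B*}\rho_B^*\simeq\mathrm{id},
$$
where the pull-back is not derived. Thus $\rho_{B*}$ induces a surjection $G_0(\cY\times B)\to G_0(X\times B)$ which preserves external products, and $X$ is K\"unneth.
\end{proof}

\subsection{Toric quotients}
Let $Y$ be a projective variety on which a torus $T$ acts with finitely many orbits. Let a finite group $G$ act on $Y$, and on $T$ by group automorphisms, in such a way that $g(ty)=g(t)\,g(y)$. We call $Y/G$ a \emph{toric quotient}. This covers case (b) of Theorem \ref{A}.

\begin{theorem}\label{toric}
Toric quotients are K\"unneth.
\end{theorem}

\begin{proof}
We apply Proposition \ref{strata} with the trivial auxiliary torus. Fix $Q\subset G$, and let $S$ be the reduced identity component of $T^Q$. It is a torus which commutes with $Q$ and is normalized by $N_G(Q)$.

We claim that $S$ has finitely many orbits on $Y^Q$. Let $y\in Y^Q$, and let $\bar T$ be the quotient of $T$ by the stabilizer of $y$. The orbit $Ty$ is $Q$-equivariantly identified with $\bar T$, so its $Q$-fixed points form the group $\Gamma=\bar T(k)^Q$. The norm map $t\mapsto\prod_{g\in Q}g(t)$ sends $T$ into $S$. Applying it to a lift of $\gamma\in\Gamma$, we see that the image of $S$ contains $\gamma^{|Q|}$. Since $\Gamma$ is a closed subgroup of a torus, its $|Q|$-th powers have finite index. So $S$ has finitely many orbits on $Ty\cap Y^Q$, and the claim follows.

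The action of $S$ descends to $Y/Q$. Thus $F_Q$ is a finite union of $S$-orbits, each isomorphic to a torus, and $W_Q$ permutes them. Filtering $F_Q$ by the dimension of the orbits, we stratify $[F_Q/W_Q]$ by stacks of the form $[\bG_m^r/W]$ with $W\subset W_Q$. We conclude by Lemma \ref{torus} and Lemma \ref{basic} (2).
\end{proof}

\section{Finite presentation of categories of coherent sheaves}\label{sec:fp}

We now check the other hypothesis of Theorem \ref{wall}. In characteristic zero the following is a theorem of Efimov \cite{Ef1}.

\begin{proposition}\label{fp}
If $X$ is a projective scheme, then $\Db(X)$ is finitely presented.
\end{proposition}

The proof is an induction on the dimension, and we prepare it with three lemmas. Call an endofunctor \emph{small} if it factors through a finitely presented dg-category.

\begin{lemma}\label{small}
Let $\cD$ be a smooth dg-category. The small endofunctors form a thick subcategory of $\Fun(\cD,\cD)$. If the identity is small, then $\cD$ is finitely presented.
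\end{lemma}

\begin{proof}
Write $\cD$ as a filtered colimit of finitely presented categories $\cE_i$. By \ref{F1} we have $\varinjlim\cD^{\op}\otimes\cE_i\simeq\cD^{\op}\otimes\cD$. By \ref{F2} this restricts to a fully faithful functor
$$
\varinjlim\Fun(\cD,\cE_i)\longrightarrow\Fun(\cD,\cD).
$$
Its source is pretriangulated and idempotent complete, so its essential image is thick. This image consists exactly of the small functors, because any functor from a finitely presented category to $\cD$ factors through some $\cE_i$. Finally, if the identity is small, then $\cD$ is a retract of a compact object.
\end{proof}

The second lemma removes nilpotents. It uses the simplest of the Auslander algebras of \cite[Section 5]{KL}, which play a similar role in \cite{Ef1}.

\begin{lemma}\label{nil}
Let $X$ be a projective scheme, and let $X_0\subset X$ be defined by an ideal $I$ with $I^2=0$. If $\Db(X_0)$ is finitely presented, so is $\Db(X)$.
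\end{lemma}

\begin{proof}
Write $\cO_0=\cO_X/I$ and consider the sheaf of algebras
$$
\Lambda=\begin{pmatrix}\cO_X&I\\ \cO_0&\cO_0\end{pmatrix},
$$
with diagonal idempotents $e_1,e_2$. A left $\Lambda$-module consists of an $\cO_X$-module $M$, an $\cO_0$-module $N$, and maps $a\colon M\to N$ and $b\colon I\otimes N\to M$, such that $b(i\otimes a(m))=im$ and $ab=0$. We also denote by $e_1,e_2$ the exact functors which extract $M$ and $N$. An $\cO_0$-module $K$ gives three $\Lambda$-modules, all with $b=0$:
$$
\alpha K=(K,0),\qquad\beta K=(K,K)\ \text{ with }a=\mathrm{id},\qquad\gamma K=(0,K).
$$
These are exact functors of $K$, and there is an exact sequence
\begin{equation}\label{abc}
0\to\gamma K\to\beta K\to\alpha K\to0 .
\end{equation}
Let $\Db(\Lambda)$ be the bounded derived category of coherent $\Lambda$-modules. We will show that it is finitely presented, and that $\Db(X)$ is a quotient of it.

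\emph{Step 1: a semi-orthogonal decomposition.} The functor $\beta$ is right adjoint to $e_2$, and $e_2\beta=\mathrm{id}$. Both are exact, so $\beta$ is fully faithful on derived categories. The functor $\alpha$ is restriction along a surjection $\Lambda\to\cO_0$, and has the right adjoint $\alpha^!=\mathcal{H}om_\Lambda(\alpha\cO_0,-)$. The resolution
$$
0\to\Lambda e_2\to\Lambda e_1\to\alpha\cO_0\to0
$$
shows that the complex of $\cO_X$-modules underlying $\alpha^!(M,N)$ is the fiber of $a$. Hence $\alpha^!$ preserves bounded coherent complexes, $\alpha^!\alpha\simeq\mathrm{id}$ and $\alpha^!\beta=0$. If $\alpha^!E=0$ then $a$ is a quasi-isomorphism, so $E\simeq\beta e_2E$. We obtain a decomposition and a triangle of functors
\begin{equation}\label{sod}
\Db(\Lambda)=\langle\beta\,\Db(X_0),\ \alpha\,\Db(X_0)\rangle,\qquad\alpha\alpha^!\to\mathrm{id}\to\beta e_2 .
\end{equation}

\emph{Step 2: finite presentation.} The gluing bimodule of \eqref{sod} is $(K,K')\mapsto\Hom(\beta K,\alpha K')$. By \eqref{abc} it is an extension of the diagonal bimodule and of $(K,K')\mapsto\Hom(\gamma K,\alpha K')$. To compute the latter we use the exact sequence of $(\Lambda,\cO_0)$-bimodules
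$$
0\to\alpha I\to\Lambda e_2\to\gamma\cO_0\to0 .
$$
Its derived tensor product with $K$ over $\cO_0$ is a triangle of bounded above complexes
$$
\alpha(I\otimes K)\to\Lambda e_2\otimes K\to\gamma K .
$$
By adjunction $\Hom(\Lambda e_2\otimes K,\alpha K')\simeq\Hom(K,e_2\alpha K')=0$. Therefore
$$
\Hom(\gamma K,\alpha K')\simeq\Hom_{X_0}(I\otimes K,K')[-1].
$$
Lemma \ref{bimodule}, applied to $X_0$, now shows that the gluing bimodule is perfect. So $\Db(\Lambda)$ is smooth by \ref{F4}. The outer terms of the triangle in \eqref{sod} factor through $\Db(X_0)$, so they are small. By Lemma \ref{small}, $\Db(\Lambda)$ is finitely presented.

\emph{Step 3: passing to $X$.} The exact functor $e_1\colon\coh\,\Lambda\to\coh X$ has a fully faithful left adjoint, the underived functor $\Lambda e_1\otimes_{\cO_X}-$. So it is the Serre quotient by its kernel, which is $\gamma(\coh X_0)$. By \cite[Theorem 3.2]{Mi}, $\Db(X)$ is then the quotient of $\Db(\Lambda)$ by the complexes with cohomology in $\gamma(\coh X_0)$. This subcategory is generated by the image under $\gamma$ of a classical generator of $\Db(X_0)$. We conclude by \ref{F3}.
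\end{proof}

The last lemma lowers the dimension. It applies to the diagonal a familiar principle: modulo perfect complexes, a coherent complex is concentrated on the singular locus (compare \cite{Or1}).

\begin{lemma}\label{cut}
Let $X$ be a projective scheme, $L$ an ample line bundle, and $s$ a section of $L$ which is not a zero divisor. Let $Z$ be its zero scheme. If $U=X\smallsetminus Z$ is smooth and $\Db(Z)$ is finitely presented, then so is $\Db(X)$.
\end{lemma}

\begin{proof}
Let $\cK\subset\Db(X\times X)$ consist of the kernels $K$ such that $E\mapsto p_{2*}(p_1^*E\otimes K)$ preserves $\Db(X)$ and defines a small endofunctor of it. By Lemmas \ref{bimodule} and \ref{small}, $\cK$ is thick and it suffices to prove that $\Delta_*\cO_X\in\cK$. We have two supplies of objects of $\cK$.
\begin{itemize}[leftmargin=*]
\item The kernel $L^i\boxtimes L^j$ gives the functor $E\mapsto\Gamma(X,E\otimes L^i)\otimes_kL^j$, which factors through $\Perf(k)$. As $L$ is ample, it follows that $\Perf(X\times X)\subset\cK$.
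\item The inclusion $\iota\colon Z\to X$ has finite Tor-dimension. So the kernel $\Delta_*(L^j|_Z)$ gives a functor $E\mapsto\iota_*\iota^*(E\otimes L^j)$ which factors through $\Db(Z)$. Hence the cone of $s^m\colon\Delta_*L^{-m}\to\Delta_*\cO_X$ lies in $\cK$ for all $m\geq1$.
\end{itemize}

Let $n=\dim X$. Truncating a resolution of $\Delta_*\cO_X$ by vector bundles, we get a triangle
$$
P\longrightarrow\Delta_*\cO_X\xrightarrow{\ \delta\ }\Omega[2n+1]
$$
with $P$ perfect and $\Omega$ a coherent sheaf. On $U\times X$ the sheaf $\Delta_*\cO_X$ has support contained in the open set $U\times U$. So the group $\Ext^{2n+1}_{U\times X}(\Delta_*\cO_X,\Omega)$ can be computed on $U\times U$. It vanishes, since $U\times U$ is affine and regular of dimension at most $2n$. On the other hand, $U\times X$ is the non-vanishing locus of $p_1^*s$, so that
$$
\Ext^{2n+1}_{U\times X}(\Delta_*\cO_X,\Omega)\simeq\varinjlim_m\Ext^{2n+1}_{X\times X}(\Delta_*L^{-m},\Omega).
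$$
Thus $\delta\circ s^m=0$ for some $m\geq 1$, and $s^m$ factors through $P$. In the Verdier quotient by $\cK$ the map $s^m$ is therefore both invertible and zero. As $\cK$ is thick, it contains $\Delta_*\cO_X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fp}]
We use induction on $\dim X$, starting from the empty scheme. The inclusion $X_{\mathrm{red}}\subset X$ is a composite of square-zero thickenings, so by Lemma \ref{nil} we may assume that $X$ is reduced. Then $X$ is generically smooth. By prime avoidance, some ample line bundle has a section $s$ which vanishes on the singular locus but not identically on any irreducible component. It is not a zero divisor, and its zero scheme has dimension less than $\dim X$. Lemma \ref{cut} and the inductive hypothesis complete the proof.
\end{proof}

\section{Categorical resolutions and applications}

We can now combine the two previous sections. We first construct compactifications and resolutions, and then draw the consequences stated in Theorem \ref{C}.

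\subsection{Construction of the resolution}

\begin{proposition}\label{compactify}
Let $U$ be an open subscheme of a linear or toric quotient $X$. Then $\Db(U)$ has a smooth categorical compactification with a full exceptional collection.
\end{proposition}

\begin{proof}
The category $\Db(U)$ is the quotient of $\Db(X)$ by the complexes supported on $X\smallsetminus U$. These are generated by the push-forward of a classical generator of $\Db(X\smallsetminus U)$. So $\Db(U)$ is finitely presented, by Proposition \ref{fp} and \ref{F3}.

By \eqref{box}, the map in Theorem \ref{wall} is identified, for $\cD=\Db(U)$, with the external product $G_0(U)\otimes G_0(U)\to G_0(U\times U)$. This is surjective by Theorems \ref{linear} and \ref{toric} and Lemma \ref{basic} (1). Hence Theorem \ref{wall} applies.
\end{proof}

\begin{theorem}\label{main}
Every linear or toric quotient $X$ has a proper categorical resolution $(\cC,\pi^*,\pi_*)$ with the following properties:
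\begin{enumerate}[leftmargin=*]
\item $\cC$ has a full exceptional collection;
\item $\pi^*$ restricts to a fully faithful functor $\Perf(X)\to\cC$;
\item $\pi_*$ restricts to a smooth categorical compactification $\cC\to\Db(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q\colon\cC\to\Db(X)$ be given by Proposition \ref{compactify}, and let $P\in\Perf(X)$. As $X$ is projective, the functor $\Hom(P,q(-))$ takes values in $\Perf(k)$. By \ref{F2} it is corepresentable. This defines a functor $\pi^*\colon\Perf(X)\to\cC$, with natural maps $\eta\colon P\to q\pi^*P$ such that the composite
$$
\Hom_\cC(\pi^*P,c)\xrightarrow{\ q\ }\Hom(q\pi^*P,qc)\xrightarrow{\ \eta^*\ }\Hom(P,qc)
$$
is a quasi-isomorphism for all $c\in\cC$.

In particular $\pi^*P$ is left orthogonal to the kernel of $q$. Since $q$ is a quotient functor, the first arrow is then a quasi-isomorphism, and hence so is the second. Every object of $\Db(X)$ is a direct summand of some $qc$, so $\eta$ is invertible by the Yoneda lemma. It follows that
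$$
\Hom(\pi^*P,\pi^*P')\simeq\Hom(P,q\pi^*P')\simeq\Hom(P,P'),
$$
that is, $\pi^*$ is fully faithful.

Passing to ind-completions gives a fully faithful functor $\pi^*\colon\Qcoh(X)\to\Ind(\cC)$ which commutes with direct sums and preserves compact objects. Its right adjoint $\pi_*$ therefore commutes with direct sums and satisfies $\pi_*\pi^*\simeq\mathrm{id}$. For $c\in\cC$ we have $\Hom(P,\pi_*c)\simeq\Hom(P,qc)$, naturally in $c$ and in $P\in\Perf(X)$. As $\Qcoh(X)=\Ind(\Perf(X))$, this means that $\pi_*$ restricts to $q$ on $\cC$. All the conditions of Definition \ref{def:res} are satisfied.
\end{proof}

\subsection{Invariant rings and geometric realizations}

\begin{corollary}\label{affine}
Let $G$ be a finite group. Let $R=k[V]^G$ for a finite-dimensional representation $V$, or $R=k[M]^G$ for a $G$-lattice $M$. Then $\Db(\mathrm{mod}\,R)$ has a smooth categorical compactification with a full exceptional collection.
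\end{corollary}

\begin{proof}
In the first case $\Spec R$ is open in the linear quotient $\bP(V\oplus k)/G$. In the second case choose a full-dimensional $G$-invariant lattice polytope in $M\otimes\mathbb{R}$, and let $Y$ be the associated projective toric variety. Then $\Spec R$ is open in the toric quotient $Y/G$. In both cases we apply Proposition \ref{compactify}.
\end{proof}

\begin{corollary}\label{geometric}
If $X$ is a linear or toric quotient, there are a smooth projective variety $X'$ and a fully faithful dg-functor $\Perf(X)\to\Db(X')$.
\end{corollary}

\begin{proof}
Orlov proved that, over any field, a proper dg-category with a full exceptional collection embeds fully faithfully into the derived category of a smooth projective variety \cite[Theorem 5.8]{Or2}. We compose such an embedding of $\cC$ with the functor $\pi^*$ of Theorem \ref{main}.
\end{proof}

\end{document}
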